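\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HTSP}{\textsc{Hyperbolic TSP}}
\DeclareMathOperator{\dist}{dist}

\title{A polynomial algorithm for well-spaced hyperbolic TSP,\\ with optimal dependence on the spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the traveling salesman problem for $n$ points in the hyperbolic plane of curvature $-1$. If the points have pairwise distance at least $\alpha$, we find an optimal tour in $n^{O(\max(1,1/\alpha))}$ time. This is polynomial for constant $\alpha$, and it improves the $n^{O(\log^2 n)\max(1,1/\alpha)}$ algorithm of Kisfaludi-Bak. More generally, if every unit disk contains at most $k\le n$ points, our running time is $2^{O(\sqrt{k}\log(2n/k))}$, which is always $2^{O(\sqrt n)}$. We prove a matching lower bound under the Exponential Time Hypothesis for the whole range of spacings. In dimension $d\ge 3$ we obtain running time $2^{O(n^{1-1/(d-1)})}$ for constant spacing and $2^{O(n^{1-1/d})}$ for arbitrary point sets.
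\end{abstract}

\section{Introduction}

The Traveling Salesman Problem (TSP) asks for a shortest closed tour through $n$ given points. For arbitrary distances it can be solved in $O(2^nn^2)$ time by dynamic programming~\cite{Bellman,HeldKarp}. It remains NP-hard in the Euclidean plane~\cite{Papadimitriou}, but geometry helps a great deal. Arora~\cite{Arora} and Mitchell~\cite{Mitchell} found approximation schemes for the Euclidean case, and Krauthgamer and Lee~\cite{KL} found one for spaces of negative curvature. Recently, Kisfaludi-Bak, Odak, Singh and van Wordragen~\cite{KOSW} gave a scheme for hyperbolic space whose dependence on the error is optimal under Gap-ETH.

Exact algorithms are well understood in $\Reals^d$. After the $n^{O(\sqrt n)}$ planar algorithms of Kann~\cite{Kann} and of Hwang, Chang and Lee~\cite{HCL}, and the $n^{O(n^{1-1/d})}$ algorithm of Smith and Wormald~\cite{SW}, De Berg, Bodlaender, Kisfaludi-Bak and Kolay~\cite{BBKK} reached $2^{O(n^{1-1/d})}$. This is optimal~\cite{BBKMZ} under the Exponential Time Hypothesis (ETH)~\cite{IP}.

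The study of exact algorithms in the hyperbolic plane $\Hyp^2$ of curvature $-1$ was started by Kisfaludi-Bak~\cite{KB}. A point set is \emph{$\alpha$-spaced} if its pairwise distances are at least $\alpha$. He solved \HTSP{} on such sets in $n^{O(\log^2 n)\max(1,1/\alpha)}$ time, observed that the $n^{O(\sqrt n)}$ algorithm of~\cite{HCL} works for all inputs, and gave a $2^{\Omega(\sqrt n)}$ lower bound under ETH for spacing $\Theta(1/\sqrt n)$. To our knowledge, these bounds have not been improved. His paper ends with three questions. Is there an $n^{O(\log n)}$ or even a polynomial algorithm for $\alpha\ge1$? Can the spacing be replaced by a parameter that tolerates some close pairs? What happens in higher dimensions?

We answer all three. The \emph{density} of a point set $P$ is the largest number of points of $P$ within distance $1$ of a point of $P$. Our main result is as follows.

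\begin{theorem}\label{thm:main}
A shortest tour of a set of $n$ points of density $k$ in $\Hyp^2$ can be computed deterministically in $2^{O(\sqrt k\,\log(2n/k))}$ time.
\end{theorem}

An $\alpha$-spaced set has density $O(\max(1,\alpha^{-2}))$, and every set has density at most $n$. This gives the following bounds.

\begin{corollary}\label{cor:main}
\HTSP{} on $\alpha$-spaced sets in $\Hyp^2$ can be solved in time
\[
n^{O(1)}\ \text{ if }\alpha\ge 1,\qquad
2^{O(\log(2+\alpha^2n)/\alpha)}\ \text{ if } n^{-1/2}\le\alpha\le 1,\qquad
2^{O(\sqrt n)}\ \text{ for every }\alpha .
\]
In particular, it can be solved in $n^{O(\max(1,1/\alpha))}$ time.
\end{corollary}

The exponent is optimal up to a constant factor throughout the range.

\begin{theorem}\label{thm:lower}
If ETH holds, then there is a constant $\gamma>0$ with the following property. Let $\alpha=\alpha(n)$ be a non-increasing rational-valued function, computable in time polynomial in $\log n$, with $n^{-1/2}\le\alpha(n)\le 1$ and $\alpha(2n)\ge\alpha(n)/2$ for all large $n$. Then no algorithm solves \HTSP{} on $\alpha(n)$-spaced sets of $n$ points in $\Hyp^2$ in $O(2^{\gamma\log(2+\alpha^2n)/\alpha})$ time. In particular, there is no $O(n^{\gamma/\alpha})$ algorithm for any fixed rational $\alpha\in(0,1]$.
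\end{theorem}

Part of our argument works in every dimension.

\begin{theorem}\label{thm:high}
For fixed $d\ge3$, a shortest tour of a set of $n$ points of density $k$ in $\Hyp^d$ can be computed in $2^{O(k^{1/(d(d-1))}\,n^{1-1/(d-1)})}$ time.
\end{theorem}

This is $2^{O(n^{1-1/(d-1)})}$ for constant spacing and $2^{O(n^{1-1/d})}$ in general. Both bounds were asked for in~\cite{KB}, with an additional polylogarithmic factor in the exponent, and both are optimal under ETH. Indeed, Hamiltonicity of induced subgraphs of $\mathbb Z^d$ has no $2^{o(n^{1-1/d})}$ algorithm~\cite{BBKMZ}, and one can place $\mathbb Z^{d-1}$ on a horosphere, or shrink an instance in $\mathbb Z^d$ into a nearly Euclidean ball.

\paragraph*{Earlier separator algorithms.}
For constant spacing, the algorithm of~\cite{KB} cuts along a line that the optimal tour crosses $O(\log n)$ times. Guessing one crossing edge takes $O(\log n)$ bits, and the recursion has depth $O(\log n)$. A polynomial algorithm can afford only $O(\log n)$ bits in total. Logarithmic treewidth is known for several hyperbolic graphs~\cite{KBinter,BHKWW}, and it gives a polynomial algorithm for \textsc{Subset TSP} in regular tilings~\cite{KPW}. There, however, the graph is known in advance. Our tour may use any of the $\binom n2$ segments, and the difficulty is to name the ones that cross a separator.

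\paragraph*{Our techniques.}
We let the separators depend on the optimal tour. We charge a curve for crossing a long tour edge roughly the number of bits needed to name one of its endpoints. The key observation is that an endpoint can be expensive to name only if the edge leads to a place where few input points lie ahead. The curve can then follow the edge instead of crossing it, and the progress pays for the bits. We show in this way that one can escape from the convex hull with a curve described by $O(\log n)$ bits in total. Shortest escape routes form a tree, and its fundamental cycles decompose the tour. The algorithm lists all short descriptions and runs a dynamic program over the list.

Several ingredients come from earlier work. Fundamental cycles of a shortest-path tree are the classical planar separators of Lipton and Tarjan~\cite{LT}. Listing candidate separators of an unknown solution appears in~\cite{HCL,KM}. We handle short edges by adapting the distance-based separators of~\cite{BBKK}, and, like that paper, we handle connectivity with the rank-based approach~\cite{BCKN}. Random hyperplanes through a centerpoint were used as hyperbolic separators in~\cite{KBinter}.

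\paragraph*{Computational model.}
We use the model of~\cite{KB}: the points have rational coordinates, and we compute on a real RAM with square roots and natural logarithms. Fixed constants such as $\ee$ are built in, and a circle of radius $r$ is stored using $\ee^r$. The running times do not depend on the diameter of the input. The lower bound needs only finite precision.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P\subset\Hyp^d$ is the input and $k$ is its density. We write $|pq|$ for hyperbolic distance and $B(o,r)$ for a closed ball, and $\log$ has base $2$. Hidden constants depend only on $d$. We fix an optimal tour $\tau$, which is of course unknown to the algorithm, and call its edges \emph{tour edges}.

\paragraph*{Hyperbolic space and the half-plane model.}
We need the following standard facts; see~\cite{CFKP} for background.
\begin{itemize}
\item \emph{Covering.} For $r\ge1$, a ball of radius $r$ is covered by $O(\ee^{(d-1)r})$ balls of radius $1/2$, so it contains $O(k\ee^{(d-1)r})$ input points. Inside a ball of bounded radius, Euclidean covering bounds hold up to constant factors.
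\item \emph{Coordinates.} A point of $\Hyp^2$ is a pair $z=(x(z),y(z))$ with \emph{height} $y(z)>0$, and the metric is $(dx^2+dy^2)/y^2$. If $|zz'|\le r$, then
\begin{equation}\label{eq:coord}
y(z')\le \ee^r y(z)\qquad\text{and}\qquad |x(z')-x(z)|\le \ee^r y(z).
\end{equation}
Conversely, $y(z')=\Theta(y(z))$ and $|x(z')-x(z)|=O(y(z))$ imply $|zz'|=O(1)$.
\item \emph{Lines.} Lines are vertical rays and semicircles centered on the $x$-axis. Hence vertical strips are convex, and half-disks centered on the $x$-axis are half-planes. If the height decreases along the segment from $z$ to $v$, then
\begin{equation}\label{eq:descend}
|x(z)-x(v)|\le y(z),
\end{equation}
so $z$ is within distance $1$ of $(x(v),y(z))$.
\item \emph{Triangles.} If a hyperplane $\Pi$ through $o$ makes angle $\chi$ with $ov$, then $\sinh\dist(v,\Pi)=\sin\chi\,\sinh|ov|$. If a triangle $ozu$ has angle at least $\pi/2$ at $z$, then its angle at $o$ is at most the angle of parallelism $2\arctan \ee^{-|oz|}$. Every point of a segment $zv$ is within distance $|zc|$ of the segment $cv$. A convex polygon with $m$ corners has area less than $\pi m$.
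\item \emph{Centerpoints.} For a set of $m$ points we can find in polynomial time a point $o$ such that every open half-space with $o$ on its boundary contains at most $dm/(d+1)$ of them. One takes a Euclidean centerpoint in the Beltrami--Klein model.
\end{itemize}

\paragraph*{Optimal tours.}
We use only two properties of $\tau$. The first is the Packing Property of~\cite{Kann,SW}. It fails for large radii~\cite{KB}, but the usual proof works for bounded radii.

\begin{lemma}\label{lem:pack}
For $0<r\le5$, every ball of radius $r$ meets $O(1)$ tour edges of length at least $r$.
\end{lemma}

\begin{proof}
Orient $\tau$. Each such edge contains a directed segment of length $r$ in the concentric ball of radius $2r$. Cover that ball by $O(1)$ sets of diameter less than $r$. Suppose that two of the segments, $ab$ and $a'b'$, start in a common set and end in a common set. Replacing them by $aa'$ and $bb'$ gives a shorter closed curve through $P$, a contradiction.
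\end{proof}

\begin{lemma}\label{lem:simple}
If $P\subset\Hyp^2$ is not collinear, then $\tau$ is a simple closed curve.
\end{lemma}

\begin{proof}
Parametrize $\tau$ by arc length, and suppose that $\tau(s)=\tau(t)$ for distinct parameters. Both passages through this point are straight, since otherwise we could cut a corner while the other passage still visits the point. The same holds after reversing $\tau$ between $s$ and $t$. Therefore $\tau(s+u)=\tau(t-u)$ for small $|u|$. The argument can be repeated as long as the two parameters differ. So $\tau$ traverses one segment back and forth, and $P$ is collinear.
\end{proof}

\section{A separator in every dimension}\label{sec:general}

This section gives the separator behind Theorem~\ref{thm:high}. In the plane we will use it on sets of $O(k)$ points. The first two lemmas adapt the counting argument of~\cite{BBKK}. Put $\psi(t)=\min(1,t^{-2})$, with $\psi(0)=1$. Changing $t$ by at most $1$ changes $\psi(t)$ by a factor of at most~$4$.

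\begin{lemma}\label{lem:light}
Let $f\ge1$, and let $t\colon Q\to[0,\infty)$ satisfy $\sum_{v\in Q}\psi(t(v))=O(f)$. Call $X\subseteq Q$ \emph{light} if, for every $s\ge1$, it has $O(f/s)$ points with $t(v)\ge s$. In $2^{O(f)}|Q|^{O(1)}$ time we can list $2^{O(f)}$ sets of size $O(f)$ that include all light sets.
\end{lemma}

\begin{proof}
There are $O(f)$ points with $t(v)<1$, and we try all their subsets. For $j\ge1$, the set $Q_j$ of points with $2^{j-1}\le t(v)<2^j$ has size $O(4^jf)$, and a light set contains at most $a_j=O(2^{-j}f)$ of them. The number of subsets of $Q_j$ of size at most $a_j$ is at most $8^{ja_j}(1+8^{-j})^{|Q_j|}=2^{O(j2^{-j}f)}$. The product over $j$ is $2^{O(f)}$, and $\sum_j a_j=O(f)$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $Q\subseteq P$ have $m$ points, let $o\in\Hyp^d$, and let $0<\rho\le4$. In polynomial time we can find an interval of radii $r\in(\rho,5\rho/4)$ for which the following holds. In $2^{O(m^{1-1/d})}$ time we can list subsets of $Q$ of size $O(m^{1-1/d})$, one of which contains the endpoints of all tour edges that have both ends in $Q$ and meet the sphere $\partial B(o,r)$.
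\end{lemma}

\begin{proof}
Assume $m\ge1$ and put $t(v)=m^{1/d}\min(1,\bigl||ov|-r\bigr|/\rho)$. The average of $\psi(t(v))$ over $r\in(\rho,5\rho/4)$ is $O(m^{-1/d})$, so some $r$ gives $\sum_v\psi(t(v))=O(m^{1-1/d})$. Moving $r$ by $\rho m^{-1/d}$ changes the sum by a factor of at most $4$. Thus polynomially many trials find an interval of such radii.

Let $1\le s\le m^{1/d}$. An edge that meets the sphere and has an endpoint with $t(v)\ge s$ has length at least $\ell=s\rho m^{-1/d}\le\rho$. The sphere is covered by $O((\rho/\ell)^{d-1})$ balls of radius $\ell$. By Lemma~\ref{lem:pack} there are $O(m^{1-1/d}/s)$ such tour edges. So the set of endpoints is light, and Lemma~\ref{lem:light} applies.
\end{proof}

For a set of $m$ points, put $\kappa=\min(k,m)$ if $d\ge3$ and $\kappa=m$ if $d=2$, and define
\[
f(m)=\kappa^{1-1/d}(m/\kappa)^{(d-2)/(d-1)}=\kappa^{1/(d(d-1))}\,m^{1-1/(d-1)} .
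\]
In the plane $f(m)=\sqrt m$. In every dimension $f(m)/\sqrt m$ is non-decreasing and at least $1$.

\begin{lemma}\label{lem:separator}
There is a constant $\eps>0$ such that, given $Q\subseteq P$ of size $m$, we can list in $2^{O(f(m))}$ time partitions $Q=Q_1\cup Q_2\cup X$ with $|Q_1|,|Q_2|\le(1-\eps)m$ and $|X|=O(f(m))$, in one of which no tour edge joins $Q_1$ to $Q_2$.
\end{lemma}

\begin{proof}
For bounded $m$ take $X=Q$. Otherwise let $o$ be a centerpoint of $Q$, and write $f=f(m)$.

\emph{Case 1: $B(o,2)$ contains at least $m/(2d+2)$ points of $Q$.} Then $m=O(\kappa)$, so $f=\Theta(m^{1-1/d})$. Let $\eps\le1/(2d+2)$, and let $B(p,\rho)$ be a smallest ball centered in $Q$ that contains at least $\eps m$ points of $Q$. Then $0<\rho\le4$. The ball $B(p,2\rho)$ is covered by $O(1)$ balls of radius $\rho/4$, and by minimality each of these contains fewer than $\eps m$ points. So $B(p,2\rho)$ contains at most $m/2$ points if $\eps$ is small. Apply Lemma~\ref{lem:sphere} to $Q,p,\rho$, with a sphere that avoids $Q$. For each listed set $X$, let $Q_1$ and $Q_2$ be the remaining points inside and outside the sphere.

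\emph{Case 2: otherwise.} Apply Lemma~\ref{lem:sphere} with center $o$ and $\rho=1$ to the $O(\kappa)$ points of $Q\cap B(o,3)$, again with a sphere that avoids $Q$. Any other tour edge within $Q$ that meets the sphere has length at least $1$. There are $O(1)$ such edges, and we guess them. We put all these endpoints into $X$. Let $Q'$ be the set of points outside the sphere. We will split $Q'$ by a hyperplane $\Pi$ through $o$ and add the points inside the sphere to one side. Each side then has at most $(1-1/(2d+2))m$ points.

Define $R\ge0$ by $\ee^{(d-1)R}=m/\kappa$, so that $f=\kappa^{1-1/d}\ee^{(d-2)R}$. For $v\in Q'$, let $\phi(v)$ be the sine of the angle between $ov$ and $\Pi$, and put
\[
t(v)=\phi(v)\,\kappa^{1/d}\,\ee^{\min(|ov|,R)} .
\]
For uniformly random $\Pi$ we have $\Pr[\phi(v)\le x]=O(x)$, so $\psi(t(v))$ has expectation $O(\kappa^{-1/d}\ee^{-\min(|ov|,R)})$. Grouping the points by $j=\lfloor|ov|\rfloor$ bounds the expected sum by
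\[
O\Bigl(\sum_{0\le j<R}\kappa\,\ee^{(d-1)j}\cdot\kappa^{-1/d}\ee^{-j}+m\kappa^{-1/d}\ee^{-R}\Bigr)=O(f).
\]
(For $d=2$ we have $R=0$.) Rotating $\Pi$ by $1/m$ changes each $t(v)$ by at most $1$. We can therefore find a hyperplane with $\sum_v\psi(t(v))=O(f)$ among $m^{O(1)}$ candidates.

Take the points of $Q'$ on $\Pi$ and, from each tour edge within $Q'$ with ends on opposite sides of $\Pi$, an endpoint with the smaller value of $t$. By Lemma~\ref{lem:light}, it remains to show that this set is light. So fix $s\ge1$, and consider such an edge $uv$ with $t(u),t(v)\ge s$. Let $z=uv\cap\Pi$ and $j=\lfloor|oz|\rfloor$.

If $z\ne o$, one of the angles $ozu$ and $ozv$, say the first, is at least $\pi/2$. Then $\phi(u)\le2\ee^{-j}$, and this also holds if $z=o$. Consequently
\[
\ee^j\le J:=2\kappa^{1/d}\ee^R/s .
\]
If $|uv|\le1$, then $|ou|\ge\max(1,j-1)$ and
\[
\sinh|uv|\ge\phi(u)\sinh|ou|=\Omega(\ell_j),\qquad\text{where }\ \ell_j=s\kappa^{-1/d}\ee^{\max(0,j-R)} .
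\]
In either case $|uv|=\Omega(\min(1,\ell_j))$. The points $z\in\Pi$ with $\lfloor|oz|\rfloor=j$ are covered by $O(\ee^{(d-2)j}\ell^{1-d})$ balls of radius $\ell$, for any $\ell\le1$. By Lemma~\ref{lem:pack}, the number of edges under consideration is at most a constant times
\[
\sum_{j\ge0:\ \ee^j\le J}\ee^{(d-2)j}\ +\ \kappa^{1-1/d}s^{1-d}\sum_{j\ge0}\ee^{(d-2)j-(d-1)\max(0,j-R)} .
\]
The first sum is $O(J^{d-2})$ for $d\ge3$ and at most $J$ for $d=2$, so it is $O(f/s)$. The second sum is $O(\ee^{(d-2)R})$, so the second term is also $O(f/s)$.
\end{proof}

\section{Separators that follow the tour}\label{sec:plane}

In this section $d=2$, and we write
\[
W=\sqrt k\,\log(2n/k).
\]
Note that $\sqrt k+\log n=O(W)$. We assume that $P$ is not collinear and has diameter greater than $10$; the other cases are handled in Section~\ref{sec:finish}. A tour edge is \emph{long} if its length is at least $1$, and \emph{short} otherwise.

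\paragraph*{A network of circles.}
We first build a plane graph that does not depend on $\tau$. Take a maximal $1$-spaced subset of $P$. Around each of its points $p$, draw a convex polygon with $O(1)$ corners that contains $B(p,2)$ and lies in $B(p,3)$. Let $K$ be the convex hull of these polygons, and let $\Gamma$ be its boundary. The tour lies in the interior of $K$. A disk $B(c,5)$ meets $O(1)$ sides of $K$. Indeed, $B(c,6)$ contains $O(1)$ corners, and a side that meets $B(c,5)$ and has no end in $B(c,6)$ contributes at least $1$ to the bounded perimeter of the convex set $K\cap B(c,6)$.

Let $K^-=\{z: B(z,1)\subseteq K\}$. Let $Y$ consist of $P$ and the highest points of all segments $pq$ with $p,q\in P$. Choose a maximal $1$-spaced subset $N$ of $K^-\cup Y$. Every point of $K^-\cup Y$ is at distance less than $1$ from $N$. Since $K$ has area $O(n)$, we have $|N|=O(n^2)$. We can construct $N$ greedily in polynomial time, as each step searches an arrangement of Euclidean circles and lines.

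For each $c\in N$, apply Lemma~\ref{lem:sphere} to $P\cap B(c,6)$ with center $c$ and $\rho=4$. We obtain a circle $\sigma_c$ of radius in $(4,5)$, bounding an open disk $D_c$, and a list $\mathcal X_c$ of subsets of $P$. One member of $\mathcal X_c$ contains the endpoints of all short tour edges that meet $\sigma_c$. By avoiding polynomially many radii, we ensure that the circles miss $Y$ and the corners of $K$, and that they cross each other, $\Gamma$, and the lines spanned by $P$ transversally and in distinct points.

Let $G_0$ be the plane graph formed by $\Gamma$ and the parts of the circles inside $K$. Its vertices are the crossings, and its edges on circles are called \emph{arcs}. Each circle carries $O(1)$ vertices.

\begin{lemma}\label{lem:move}
Let $c\in N$ and $z\in\Hyp^2$. From any point of $\sigma_c\cap K$ there is a walk in $K$ along $O(1+|cz|)$ circles, all centered within distance $1$ of the segment $cz$, such that either the walk ends on $\Gamma$, or $z\in K^-$ and the walk ends on a circle $\sigma_{c'}$ with $|c'z|<1$.
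\end{lemma}

\begin{proof}
Choose $O(1+|cz|)$ points $c=z_0,z_1,\dots,z$ along the segment, with consecutive distances at most $1$. Let $z_j$ be the first one with $B(z_j,2)\not\subseteq K$, or the last one if there is none. Then $z_1,\dots,z_j\in K^-$. Put $c_0=c$, and for $1\le i\le j$ choose $c_i\in N$ with $|c_iz_i|<1$. Consecutive centers are equal or have distance between $1$ and $3$, so their circles intersect. Walk along these circles, stopping if $\Gamma$ is reached.

If $B(z_j,2)\subseteq K$, then $z_j=z\in K^-$ and we are done. Otherwise $D_{c_j}$ contains both $c_j\in K$ and a point outside $K$, so it meets $\Gamma$. It does not contain $\Gamma$, because $P$ has diameter greater than $10$. Hence $\sigma_{c_j}$ meets $\Gamma$, and we continue along it to $\Gamma$.
\end{proof}

Taking $z\notin K$ shows that $G_0$ is connected.

\paragraph*{Adding the long tour edges.}
The \emph{cap} of a tour edge $e$ is the component of $e\setminus\bigcup_c\sigma_c$ that contains the highest point of $e$. As that point is in $Y$, the cap lies in some disk $D_c$. Choose a point of the cap other than an endpoint of $e$, and call it the \emph{marker} of $e$.

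Removing the cap from a long edge leaves at most two closed segments, each descending to an endpoint of the edge. The \emph{star} of $v\in P$ is the union of the segments of this kind that descend to $v$. By Lemma~\ref{lem:simple}, the nonempty stars are disjoint paths, and the star of $v$ contains no marker and no input point other than $v$. A point where the star of $v$ meets a circle is a \emph{port} with \emph{owner} $v$. By Lemma~\ref{lem:pack}, each circle has $O(1)$ ports.

Add the stars to $G_0$, with ports and owners as new vertices. The result is a connected plane graph. A bounded face that lies in some $D_c$ has $O(1)$ boundary edges. Every other bounded face misses all the disks, so its closure contains no input point and no marker. We cut each face of the latter kind into faces with at most three boundary edges by drawing curves, called \emph{chords}, between its vertices. Let $G$ be the resulting plane multigraph. Its edges on circles are again called arcs. Every bounded face of $G$ has $O(1)$ boundary edges, and every marker lies inside a face.

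\paragraph*{Tolls.}
For an interval $I\subset\Reals$, let $\mu(I)$ be the number of points $p\in P$ with $x(p)\in I$. For $z=(x,y)$ and $a>0$, put $I_a(z)=[x-ay,x+ay]$, and define the \emph{thickness}
\[
\theta(z)=\min\bigl(\mu([x-2y,x-y]),\ \mu([x+y,x+2y])\bigr).
\]
Fix $\lambda=2^{10}$ and $\Lambda=2^{30}$. For $c\in N$ let
\[
w(c)=\mu(I_\lambda(c)),\qquad g(c)=1+\sqrt{\min(k,w(c))}.
\]
By~\eqref{eq:coord}, $B(c,6)$ contains $O(\min(k,w(c)))$ input points. So $\mathcal X_c$ consists of $2^{O(g(c))}$ sets of size $O(g(c))$.

We say that $v\in P$ is \emph{below} $c$ if $|x(v)-x(c)|\le2^9y(c)$ and $y(v)\le2^9y(c)$. By~\eqref{eq:coord} and~\eqref{eq:descend}, the owner of a port on $\sigma_c$ is below $c$. For $v$ below $c$, consider the possibly empty vertical segment
\[
V(c,v)=\{(x(v),y):\ y(v)\le y\le y(c)/\Lambda\}.
\]
Every $u\in V(c,v)$ satisfies
\begin{equation}\label{eq:nested}
I_\Lambda(u)\subseteq I_\lambda(c).
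\end{equation}
Let $\theta(c,v)$ be the least thickness on $V(c,v)$, and define the \emph{toll}
\[
b(c,v)=\begin{cases}
0&\text{if }V(c,v)=\emptyset,\\
\log\bigl(w(c)/\theta(c,v)\bigr)&\text{if }V(c,v)\neq\emptyset\text{ and }\theta(c,v)\ge1,\\
\log n&\text{otherwise.}
\end{cases}
\]
Tolls lie between $0$ and $\log n$. They do not depend on $\tau$, and they can be computed in polynomial time, since thickness changes $O(n)$ times along a vertical line.

The toll of a port on $\sigma_c$ with owner $v$ is $b(c,v)$. The \emph{weight} of an arc of $G$ on $\sigma_c$ is $g(c)$ plus the tolls of those of its ends that are ports. Edges of stars and of $\Gamma$ have weight zero. Every arc has weight $O(\sqrt k+\log n)$.

\paragraph*{Escaping to the boundary.}
The following lemma is the core of the paper.

\begin{lemma}\label{lem:escape}
Every vertex of $G$ is joined to $\Gamma$ by a path of weight $O(W)$ that uses no chord.
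\end{lemma}

\begin{proof}
We may start on a circle, since moving in a star is free. We maintain a \emph{position} $z\in\Hyp^2$ such that the current vertex lies on a circle $\sigma_c$ with $|cz|\le6$. Initially $z=c$. We measure progress by $m(z)=\mu(I_\Lambda(z))$.

The \emph{target} of a position $z=(x,y)$ is $z'=(x\pm\frac32y,\ y/(2\Lambda))$. Thus $I_\Lambda(z')$ is one of the two intervals in the definition of $\theta(z)$, and we choose the sign so that
\begin{equation}\label{eq:halve}
m(z')=\theta(z)\le m(z)/2 .
\end{equation}
As $|cz'|=O(1)$, Lemma~\ref{lem:move} gives a walk of $O(1)$ arcs toward $z'$. We call it the \emph{standard walk}. It has two properties.

First, every circle $\sigma_{c'}$ that it uses satisfies
\begin{equation}\label{eq:window}
I_\lambda(c')\subseteq I_\Lambda(z).
\end{equation}
Indeed, the half-disk with center $(x,0)$ and Euclidean radius $2\ee^6y$ contains $c$ and $z'$, and hence the segment $cz'$. So $y(c')\le2\ee^7y$ and $|x(c')-x|\le4\ee^7y$ by~\eqref{eq:coord}, and $4\ee^7+2\ee^7\lambda<\Lambda$.

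Second, if $\theta(z)=0$, then the standard walk ends on $\Gamma$. Otherwise we would have $z'\in K$. The closed half-disk with center $(x(z'),0)$ and radius $y(z')$ is a half-plane containing $z'$, so it would contain a corner of $K$. An input point within distance $3$ of that corner would be counted by $m(z')$, contrary to~\eqref{eq:halve}.

\emph{One phase.} We proceed in phases. A phase starts at a position $z_0$ with $m=m(z_0)$, and with the \emph{budget} $\beta_0=1+\sqrt{\min(k,m)}$. In step $i$ of the phase we have a position $z_i$ with $I_\Lambda(z_i)\subseteq I_\Lambda(z_0)$ and a budget $\beta_i\ge\beta_0$. By~\eqref{eq:window}, all circles of the standard walk from $z_i$ have $w\le m$ and $g\le\beta_0$.

If no port on this walk has toll greater than $2\beta_i$, we follow the walk at cost $O(\beta_i)$ and end the phase. We are then either on $\Gamma$, or at the new position $z_i'$, where the next phase starts.

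Otherwise we follow the walk to the first such port $p$. Say that $p$ lies on $\sigma_c$ and has owner $v$. The step has cost $O(b(c,v))$ so far. Since the toll is positive, $V(c,v)$ is nonempty; let $u$ be a point of least thickness on it. We have $y(v)\le y(u)<y(p)$, so the segment $pv$ has a point $u^*$ at the height of $u$. By~\eqref{eq:descend}, $|uu^*|\le1$. We now slide down the star at no cost. There are two cases.
\begin{enumerate}
\item[(a)] \emph{The point $u^*$ lies in no disk.} Slide to the port $p^*$ on $pu^*$ that is closest to $u^*$. It lies in no open disk either, so $p^*\notin K^-$. Lemma~\ref{lem:move} with $z=p^*$ gives a walk of $O(1)$ arcs to $\Gamma$. We follow it and stop.
\item[(b)] \emph{The point $u^*$ lies in a disk $D_{c^*}$.} All points of this disk have height at most $\ee^{10}y(u)<\ee^{-5}y(c)\le y(p)$. So $pu^*$ crosses $\sigma_{c^*}$ at a port, and we slide there. As $|c^*u|\le6$, we may take $z_{i+1}=u$. By~\eqref{eq:nested} and~\eqref{eq:window}, $I_\Lambda(u)\subseteq I_\Lambda(z_0)$. If $\theta(u)=0$, we follow the standard walk from $u$ to $\Gamma$, whatever its tolls, and stop. Otherwise we go on to step $i+1$ with the budget
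\[
\beta_{i+1}=\log\bigl(m/\theta(u)\bigr)\ \ge\ b(c,v)\ >\ 2\beta_i .
\]
\end{enumerate}

\emph{The total cost.} A step that does not end its phase costs $O(\beta_{i+1})$. The budgets at least double, and $\beta_i\le\log n$ for $i\ge1$. So every phase ends, and the phase that reaches $\Gamma$ costs $O(\sqrt k+\log n)$. Any other phase ends in some step $i$, at a position $z_i'$ for which $m'=m(z_i')=\theta(z_i)$ satisfies $1\le m'\le m/2$. If $i\ge1$, then $\beta_i=\log(m/m')$. The cost of this phase is therefore
\[
O(\beta_i)=O\bigl(\sqrt{\min(k,m)}+\log(m/m')\bigr).
\]
The logarithms telescope over the phases, and $m$ is at least halved each time. The total is
\[
O\Bigl(\sqrt k+\log n+\sum_{j\ge0}\sqrt{\min(k,2^{-j}n)}\Bigr)=O(W).\qedhere
\]
\end{proof}

\paragraph*{Fundamental cycles.}
Delete the chords, contract $\Gamma$ and each star to a point, and take a shortest-path tree rooted at $\Gamma$. Adding all star edges and all edges of $\Gamma$ but one gives a spanning tree $T$ of $G$. Each edge of $G$ outside $T$ closes a \emph{fundamental cycle} $Z$. This cycle contains at most one chord, and it meets $\Gamma$ in a connected set or not at all. By Lemma~\ref{lem:escape}, its arcs have total weight $O(W)$. These cycles are our separators. We write $E(Z)$ for the set of tour edges whose markers lie inside $Z$.

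\section{A dynamic programming algorithm}\label{sec:alg}

A \emph{profile} is a function $\delta\colon P\to\{0,1,2\}$. The profile $\deg_F$ of a set $F$ of tour edges gives the degrees in $F$. A list of profiles has \emph{width} at most $\omega$ if each member takes the value $1$ at most $\omega$ times. A \emph{hierarchy} on $F$ is a binary tree of nonempty edge sets with root $F$, in which every set of more than one edge is the disjoint union of its two children. A list \emph{supports} $F$ if it contains the profiles of all sets in some hierarchy on $F$. When we describe a hierarchy, we silently skip empty sets.

\subsection{From profiles to tours}

We use the following result of Bodlaender, Cygan, Kratsch and Nederlof, specialized to matchings as in~\cite{BBKK}. Its algorithm only compares weights.

\begin{theorem}[\cite{BCKN}]\label{thm:rank}
Given a family $\mathcal A$ of weighted perfect matchings on a nonempty set $U$, one can compute in $|\mathcal A|^{O(1)}2^{O(|U|)}$ time a subfamily of size at most $2^{|U|-1}$ with the following property. For every perfect matching $M'$ on $U$, if some member of $\mathcal A$ forms a single cycle with $M'$, then a member of minimum weight among those lies in the subfamily.
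\end{theorem}

\begin{lemma}\label{lem:dp}
Given a list $\cD$ of width at most $\omega$ that supports $\tau$, we can compute an optimal tour in $(n|\cD|)^{O(1)}2^{O(\omega)}$ time.
\end{lemma}

\begin{proof}
Process the profiles by increasing sum of values. For each $\delta\not\equiv2$ we store a table of forests with degree function $\delta$. Such a forest consists of paths, so it induces a perfect matching on $\delta^{-1}(1)$, which we weight by the length of the forest. The profile of a single edge stores that edge. For any other $\delta$, consider all $\delta_1,\delta_2\in\cD$ with $\delta_1+\delta_2=\delta$, and all multiset unions of a forest stored for $\delta_1$ with one stored for $\delta_2$. Keep the acyclic unions, and shrink the table with Theorem~\ref{thm:rank}. For $\delta\equiv2$, return a shortest union that is a Hamiltonian cycle. The time bound is immediate.

Fix a hierarchy on $\tau$ with profiles in $\cD$. We claim that for every set $F\ne\tau$ in it, and every edge set $F'$ that completes $F$ to a Hamiltonian cycle, the table of $\deg_F$ has a forest that is no longer than $F$ and is also completed by $F'$. This is clear for single edges. If $F$ has children $F_1$ and $F_2$, use induction to replace first $F_1$ and then $F_2$ by stored forests, keeping a Hamiltonian cycle each time. Their union is considered for $\deg_F$. A forest with this profile is completed by $F'$ exactly when the two induced matchings form a single cycle. So Theorem~\ref{thm:rank} retains a forest that is at least as good, which proves the claim. The same two replacements at the root show that the returned tour is optimal.
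\end{proof}

\subsection{Divide and conquer in every dimension}

\begin{lemma}\label{lem:recurse}
Let $\delta$ be a profile with $m$ nonzero values, $\omega$ of which are $1$. In $2^{O(f(m))}n^{O(1)}$ time we can compute a list of width $\omega+O(f(m))$ that supports every set $F$ of tour edges with $\deg_F=\delta$.
\end{lemma}

\begin{proof}
We explore pairs $(Q,S)$, starting with the support of $\delta$ and $S=\emptyset$, and stopping when $Q$ is empty. For each partition $Q=Q_1\cup Q_2\cup X$ from Lemma~\ref{lem:separator}, we recurse on $(Q_1,S\cup X)$ and $(Q_2,S\cup X)$. We also list every profile that agrees with $\delta$ on one of $\emptyset$, $Q_1$, $Q_2$, $Q_1\cup Q_2$, is arbitrary on $S\cup X$, and vanishes elsewhere. The values $f(|Q|)$ decrease geometrically along each branch. Hence $|S\cup X|=O(f(m))$, and the bounds on time and width follow.

Let $F_Q$ be the set of edges of $F$ with an endpoint in $Q$. Follow the partitions in which no tour edge joins $Q_1$ to $Q_2$. By induction, all endpoints of $F_Q$ lie in $Q\cup S$. Thus $F_Q$ is the disjoint union of $F_{Q_1}$, $F_{Q_2}$, and some edges with both ends in $S\cup X$. Merge the first two sets, and then add the remaining edges one at a time. This gives a hierarchy on $F$ whose profiles have all been listed.
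\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Apply Lemma~\ref{lem:recurse} to $\delta\equiv2$, and then Lemma~\ref{lem:dp}. The time is $2^{O(f(n))}$.
\end{proof}

For $d=2$, the same proof gives a $2^{O(\sqrt n)}$ algorithm for all inputs.

\subsection{Listing the separators in the plane}

We return to the setting of Section~\ref{sec:plane}. The algorithm does not know $G$, so we describe the fundamental cycles as walks in a multigraph $H$ that it can compute. The vertices of $H$ are the vertices of $G_0$ and the points of $P$. Its edges are weighted curves of three kinds.
\begin{itemize}
\item \emph{Arcs.} Every arc of $G_0$ on $\sigma_c$ is an edge of weight $g(c)$.
\item \emph{Legs.} For every arc $a$ of $G_0$, say on $\sigma_c$, fix an end $s_a$. Given $v$ below $c$ and $z\in a$, a \emph{leg} runs along $a$ from $s_a$ to $z$, and then straight to $v$. Remove from $a$ those $z$ for which $zv$ contains an input point other than $v$; each such input point removes at most two. On each remaining piece of $a$, the legs can be deformed into one another without touching $P\setminus\{v\}$. We keep one leg for each piece, with weight $g(c)+b(c,v)$.
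\item \emph{Detours.} Every subwalk of the boundary walk of a face of $G_0$, including the outer face, is an edge of weight $\log n$.
\end{itemize}
The multigraph $H$ can be built in polynomial time, and all its weights are at least $1$. The next lemma shows that the weight of an edge bounds the number of bits needed to name it.

\begin{lemma}\label{lem:degree}
For $t\ge1$, every vertex of $H$ is incident to $2^{O(t)}$ edges of weight at most $t$.
\end{lemma}

\begin{proof}
As $H$ has polynomial size, we may assume $t<\log n$. This excludes detours. A vertex of $G_0$ lies on at most two circles and has $O(1)$ arcs, so it remains to count legs. Consider a pair $(c,v)$ with $g(c)+b(c,v)\le t$. Then $\min(k,w(c))\le t^2$, and every point of $V(c,v)$ has thickness at least $h=\lceil2^{-t}w(c)\rceil$.

Sort the $w(c)$ input points with abscissa in $I_\lambda(c)$ by abscissa, and select every $h$-th one. At most $2^t$ points are selected, and the selection depends only on $c$ and $t$. For $u=(x,y)\in V(c,v)$, both intervals in the definition of $\theta(u)$ lie in $I_\lambda(c)$ and contain at least $h$ points. So there are selected abscissas $x_1\in[x-2y,x-y]$ and $x_2\in[x+y,x+2y]$. Then $u$ is within distance $O(1)$ of the point $(x_1,x_2-x_1)$. Thus $V(c,v)$ is covered by at most $4^t$ disks of constant radius that depend only on $c$ and $t$.

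If $V(c,v)$ is empty, then $|cv|=O(1)$. Otherwise its lower end is $v$ and its upper end is within distance $O(1)$ of $c$. In both cases $|cv|=O(4^t)$. We now obtain three bounds.
\begin{itemize}
\item Given $c$, the point $v$ lies in one of $4^t+1$ disks of constant radius, and $x(v)\in I_\lambda(c)$. This leaves $O(4^t\min(k,w(c)))=O(4^tt^2)$ choices for $v$.
\item Given $v$, the point $c$ lies within distance $O(1)$ of the vertical ray going up from $v$, and within distance $O(4^t)$ of $v$. As $N$ is $1$-spaced, this leaves $O(4^t)$ choices for $c$.
\item Given $c$ and $v$, an input point on a segment from $\sigma_c$ to $v$ is within distance $5$ of $cv$ and has abscissa in $I_\lambda(c)$. There are $O(4^tt^2)$ such points, and hence $O(4^tt^2)$ legs.
\end{itemize}
The lemma follows.
\end{proof}

\begin{lemma}\label{lem:list}
In $2^{O(W)}$ time we can compute a list $\cD_0$ of width $O(W)$ that contains $\deg_{E(Z)}$ for every fundamental cycle $Z$.
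\end{lemma}

\begin{proof}
We enumerate all closed walks in $H$ of weight $O(W)$. For each arc or leg on the walk, say on the circle $\sigma_c$, we choose a set from $\mathcal X_c$ in all possible ways. Let $X$ be the union of the chosen sets and the set of input points on the walk. Then $|X|=O(W)$. We list every profile that is arbitrary on $X$ and, at each $p\notin X$, equals $2$ if the winding number of the walk around $p$ is odd and $0$ if it is even.

There are $2^{O(W)}$ sequences of positive integers with sum $O(W)$. For each sequence of rounded-up edge weights and each start vertex, Lemma~\ref{lem:degree} allows $2^{O(W)}$ walks. Each walk has $2^{O(W)}$ choices of sets, each giving $3^{|X|}$ profiles. Since $\log n=O(W)$, the total time is $2^{O(W)}$.

\emph{From a cycle to a walk.} Let $Z$ be a fundamental cycle. Whenever $Z$ meets a star, it enters and leaves at ports, possibly the same one. Reroute it within the star so that it visits the owner. The new closed curve consists of at most one part on $\Gamma$, which is a detour, and one piece for each arc or chord $qq'$ of $Z$. This piece is $qq'$, extended to the owner at each end that is a port.

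If $qq'$ is an arc, it lies on an arc $a$ of $G_0$. Sliding along $a$ turns the piece into at most two legs and possibly $a$ itself. At least one of these edges is present, and their total weight is at most three times the weight of $qq'$. If $qq'$ is a chord, it lies in a face of $G_0$ whose closure contains no input point. This face is an open disk, as $G_0$ is connected. Pushing the chord onto its boundary turns the piece into a detour and at most two legs, of total weight $O(W)$. Finally, deform each leg to the one kept in $H$. This is possible because the segment from a port to its owner contains no other input point.

We obtain a closed walk in $H$ of weight $O(W)$. It visits the owner of every star met by $Z$, and it has an arc or leg on every circle that carries an arc of $Z$. The deformations touch no input point other than these owners. So any other input point is inside $Z$ exactly when the walk winds around it an odd number of times.

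\emph{The profile.} From each list $\mathcal X_c$, choose the set that contains the endpoints of the short tour edges meeting $\sigma_c$. Let $p\notin X$, and let $e$ be a tour edge at $p$. We claim that the part of $e$ from $p$ to the marker misses $Z$. This part misses $\Gamma$ and the stars of other points, and $Z$ misses the star of $p$. If $e$ is long, the part lies in the union of the star of $p$ and the cap of $e$, and the cap meets no circle or chord. If $e$ is short, it lies in a disk $D_c$, so it meets no chord; it meets no arc of $Z$ because $p\notin X$. This proves the claim. Hence $\deg_{E(Z)}(p)$ is $2$ if $p$ is inside $Z$ and $0$ otherwise, and $\deg_{E(Z)}$ is listed.
\end{proof}

\subsection{The algorithm and its running time}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Collinear inputs are trivial. If $P$ has diameter at most $10$, then $k=\Omega(n)$, and the $2^{O(\sqrt n)}$ algorithm above suffices. Otherwise we do the following.
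\begin{enumerate}
\item Compute the list $\cD_0$ of Lemma~\ref{lem:list}.
\item Let $\cD_1$ consist of all profiles that are signed sums of $O(1)$ members of $\cD_0$.
\item Apply Lemma~\ref{lem:recurse} to each member of $\cD_1$ with $O(k)$ nonzero values. Let $\cD$ be the union of $\cD_1$ and the resulting lists.
\item Apply Lemma~\ref{lem:dp} to $\cD$.
\end{enumerate}
A signed sum is odd only where one of its terms is odd, so $\cD_1$ has width $O(W)$. Since $\sqrt k\le W$, the list $\cD$ has size $2^{O(W)}$ and width $O(W)$. The running time is $2^{O(W)}$.

It remains to show that $\cD$ supports $\tau$. The edges of $G$ outside $T$ form a spanning tree of the dual graph, which we root at the outer face. For a bounded face $\varphi$, let $Z_\varphi$ be the fundamental cycle of the edge to its parent. The faces inside $Z_\varphi$ are exactly $\varphi$ and its descendants. The root has a single child, whose cycle is $\Gamma$, and $E(\Gamma)=\tau$.

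Let $E_\varphi$ be the set of tour edges with marker in $\varphi$. Then $E(Z_\varphi)$ is the disjoint union of $E_\varphi$ and the sets $E(Z_{\varphi'})$ for the $O(1)$ children $\varphi'$ of $\varphi$. Merge these parts one at a time. The profile of $E_\varphi$ is $\deg_{E(Z_\varphi)}-\sum_{\varphi'}\deg_{E(Z_{\varphi'})}$, so it lies in $\cD_1$, as do the profiles of all the merged sets.

Finally, if $E_\varphi$ is nonempty, then all its edges meet one disk $D_c$. There are $O(1)$ long ones by Lemma~\ref{lem:pack}, and the short ones have their endpoints in $B(c,6)$. So $\deg_{E_\varphi}$ has $O(k)$ nonzero values, and step~3 supplies the profiles of a hierarchy on $E_\varphi$. Together these sets form a hierarchy on $\tau$.
\end{proof}

\section{Lower bound for every spacing}\label{sec:lower}

We start from the same problem as~\cite[Section~5]{KB}. The input is a planar digraph $D$ in which every vertex has indegree and outdegree $(1,2)$ or $(2,1)$, drawn in an $m\times m$ grid with its arcs along internally disjoint grid paths. The reduction from sparse $3$-SAT in~\cite{BBKMZ} shows that, under ETH, there is an $\eps_0>0$ such that Hamiltonicity of $D$ cannot be decided in $O(2^{\eps_0m})$ time.

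In $\Hyp^2$ the connections of such a drawing get stretched by very different amounts. We therefore pass to a graph whose long connections must be used by the tour, so that their lengths do not matter.

\paragraph*{Wires and octagons.}
Define a bipartite graph on \emph{elements} and \emph{junctions}. Each vertex $v$ of $D$ gives three elements $v,v^+,v^-$. Each arc $uv$ gives a junction adjacent to $u,u^+,v,v^-$. For one vertex $s$, split the element $s$ into two, one for the outgoing and one for the incoming arcs.

This graph can be drawn along the drawing of $D$. Put each junction on its arc, and replace each half of the arc by two parallel strands. At a vertex $v$ with two outgoing arcs, join the two strands of these arcs that face each other to $v^+$, end one strand of the incoming arc at $v^-$, and join the other three strands to $v$. The case of two incoming arcs is symmetric.

Now replace each junction by an octagon. Replace each element by a thin disk around its edges, glued to one side of each adjacent octagon, so that the glued sides of an octagon alternate with unglued ones. The remaining parts of the disk boundaries are called \emph{wires}. Exactly one wire ends at each octagon corner. Let $D^*$ be the graph formed by the wires and the octagon sides.

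\begin{lemma}\label{lem:wires}
The digraph $D$ is Hamiltonian if and only if $D^*$ has a Hamiltonian cycle that uses every wire.
\end{lemma}

\begin{proof}
A $2$-factor of $D^*$ that uses every wire takes, at each octagon, either the four glued or the four unglued sides. Let $J$ be the set of junctions where it takes the unglued sides; every set $J$ arises in this way. The $2$-factor is the boundary of the union of all element disks and the octagons in $J$. It is a single cycle exactly when this union is a disk, that is, when $J$ and the elements induce a tree.

Let $D$ have $\nu$ vertices, so that there are $3\nu+1$ elements. If $J$ and the elements induce a tree, counting edges gives $4|J|=3\nu+|J|$, so $|J|=\nu$. Every $v^+$ and every $v^-$ has a neighbor in $J$, hence exactly one. So $J$ is a cycle cover of $D$. A cycle of the cover that avoids $s$ would give a cycle in the tree, so $J$ is a Hamiltonian cycle. Conversely, a Hamiltonian cycle induces a path between the two copies of $s$, with all other elements attached as leaves.
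\end{proof}

\paragraph*{Placing the construction in $\Hyp^2$.}

\begin{lemma}\label{lem:embed}
There are constants $\alpha_0,C>0$ such that, given $D$, a rational $\alpha\le\alpha_0$ and an integer $n\ge Cm^2\ee^{C\alpha m}$, we can compute an $\alpha$-spaced set of $n$ rational points and a rational number $L^*$ such that the set has a tour of length at most $L^*$ if and only if $D$ is Hamiltonian. The time is polynomial in $n$ and the bit length of $\alpha$.
\end{lemma}

\begin{proof}
All replacements above are local. After refining the grid by a constant factor, we get a Euclidean drawing of $D^*$ in $[0,h]^2$, with $h=O(m)$, of the following form. The wires follow a grid of mesh $20$, except in a box of constant size around each octagon, which nothing else enters. The octagon is regular with side $1$ and is centered at the center of a grid cell. Its corners lie at angles $22.5^\circ$ and $67.5^\circ$ to the horizontal axis. The wires leave these corners radially until they reach the grid rows at vertical distance $10$ and $30$ from the center, respectively, and then continue horizontally outwards. Every straight piece of a wire has length at least $20$, and every turn is by at most $90^\circ$.

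Put $\ell=2\alpha$, and map $(\xi,\eta)$ to $(\ell\xi,\ee^{-\ell\eta})\in\Hyp^2$. In these coordinates the metric is $\ell^2(\ee^{2\ell\eta}d\xi^2+d\eta^2)$. Measured in units of $\ell$, vertical lengths are preserved and horizontal lengths are stretched by a factor between $1$ and $\ee^{\ell h}$. Before applying the map, compress the picture in each box horizontally by the stretch factor at its center, and prolong its eight horizontal pieces accordingly. On each region of diameter $O(\ell)$, the image then agrees, up to scaling by $\ell$ and distortion $1+O(\ell)$, with a Euclidean drawing of the above form whose grid columns may be further apart. Move the octagon corners by $O(\ell^2)$ to make every octagon regular with side exactly $\ell$.

Take as input points the octagon corners and the turns of the wires, and subdivide each piece of a wire into equal \emph{steps} of length between $0.8\ell$ and $0.9\ell$. In the Euclidean picture, two points that form neither a step nor an octagon side have distance at least $0.8\sqrt2>1.13$. So, for small $\alpha_0$, the ends of a step have distance between $0.75\ell$ and $0.95\ell$, the ends of an octagon side have distance $\ell$, and all other pairs have distance at least $1.1\ell$.

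This uses $O(h^2\ee^{\ell h})$ points, which is at most $n$ if $C$ is large. To get exactly $n$ points, move a leftmost vertical wire piece further left, prolonging the two adjacent horizontal pieces. Each of these pieces admits at least two consecutive numbers of steps, and the admissible range grows continuously with its length. Hence every larger total is attained.

Let $L=n\ell-\sum_{pq}(\ell-|pq|)$, where the sum is over all steps. A tour has $n$ edges. If it uses every step and otherwise only octagon sides, its length is $L$. Any other tour has length at least $L+\ell/20$. By Lemma~\ref{lem:wires}, a tour of the first kind exists exactly when $D$ is Hamiltonian. Finally, move each point by at most $\ell/(1000n)$ to make it rational, and choose a rational $L^*$ between $L+\ell/100$ and $L+\ell/50$. The points remain $\alpha$-spaced, and polynomial precision suffices throughout.
\end{proof}

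\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $W_\alpha(n)=\log(2+\alpha^2n)/\alpha$, where $\alpha=\alpha(n)$. We may decrease the constant $\alpha_0$ of Lemma~\ref{lem:embed}. If $\alpha(n)>\alpha_0$ for all $n$ and $\gamma<\alpha_0$, then $2^{\gamma W_\alpha(n)}=o(n)$, which is too little time to read the input. So assume that $\alpha(n)\le\alpha_0$ for large $n$.

We have $W_\alpha(n)\to\infty$, and $W_\alpha(2n)\le4W_\alpha(n)$ for large $n$. Let $C'$ be a large constant depending only on $C$. Given $D$ with $m$ large, we can thus find a power of two $n$ with $C'm\le W_\alpha(n)=O(C'm)$. Put $y=\alpha^2n\ge1$. Then $\alpha m\le\log(2+y)/C'$, so
\[
Cm^2\ee^{C\alpha m}\le\frac{C\log^2(2+y)\,(2+y)^{2C/C'}}{C'^2\alpha^2}\le\frac{y}{\alpha^2}=n
\]
if $C'$ is large enough. Hence Lemma~\ref{lem:embed} applies. Moreover,
\[
n\le\alpha^{-2}2^{\alpha W_\alpha(n)}\le m^{O(1)}2^{O(\alpha_0m)},
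\]
so the reduction takes $O(2^{\eps_0m})$ time if $\alpha_0$ is small enough. An $O(2^{\gamma W_\alpha(n)})$ algorithm with a sufficiently small absolute constant $\gamma$ would now decide Hamiltonicity of $D$ in $O(2^{\eps_0m})$ time. This contradicts ETH.
\end{proof}

\section{Conclusion}

We have shown that \HTSP{} in the plane is solvable in polynomial time on point sets of bounded density. Under ETH, we have also determined its complexity for every spacing, up to a constant factor in the exponent. Some questions remain.
\begin{itemize}
\item \textbf{The degree of the polynomial.} Our constants are very large, and we have not tried to optimize them. Is there an algorithm of small polynomial degree when $\alpha$ is a sufficiently large constant?
\item \textbf{Intermediate densities in higher dimensions.} Theorem~\ref{thm:high} is tight for $k=O(1)$ and for $k=\Theta(n)$. We have not proved a matching lower bound between these extremes.
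\item \textbf{Other problems.} Lemma~\ref{lem:escape} uses only that the solution is non-crossing and that few long edges meet a unit disk. Which other network design problems become polynomial on well-spaced hyperbolic point sets?
\end{itemize}

\end{document}
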